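\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Red}{\mathsf{Red}}
\newcommand{\ShSYT}{\mathsf{ShSYT}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title[The Distribution of Braid Moves]{The Distribution of Braid Moves in Reduced Words for the Longest Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact distribution of the number of braid moves in the commutation class of $(s_1\cdots s_{n-1})(s_1\cdots s_{n-2})\cdots(s_1)$ by giving a product formula for every binomial moment. The case of the first moment is the theorem of A.~Schilling, N.~Thi\'ery, G.~White, and N.~Williams that the mean is one. The limit law has generating function $\cos^2\sqrt{1-z}$. The proof uses a Pfaffian and Legendre polynomials, and it also applies to shifted trapezoids. For the set of all reduced words for the longest element, we prove two conjectures of V.~Reiner: the variance is $(\binom n2-4)/(\binom n2-2)$, and the limit law is Poisson.
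\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reduced Words and Braid Moves}
Let $s_1,\ldots,s_{n-1}$ be the simple transpositions of $\mathfrak S_n$, where $n\ge3$. Write $w_0$ for the longest element, $N:=\binom n2$ for its length, and $\Red(w)$ for the set of reduced words for a permutation $w$. A \emph{braid move} in a word is an occurrence of a factor $i\,(i\pm1)\,i$. The \emph{commutation class} $\Red(\mathbf w)$ of a reduced word $\mathbf w$ consists of the words reachable from it by exchanging neighboring letters that differ by at least two. Put
\[
\mathbf{w_0}:=(s_1s_2\cdots s_{n-1})(s_1s_2\cdots s_{n-2})\cdots(s_1s_2)(s_1).
\]
Let $X_n$ be the number of braid moves in a uniformly random word of the class $\Red(\mathbf{w_0})$, and let $Y_n$ be the same statistic on all of $\Red(w_0)$.

\begin{theorem}[V.~Reiner~\cite{reiner}]\label{thm:reiner}
We have $\E Y_n=1$.
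\end{theorem}

\begin{theorem}[A.~Schilling, N.~Thi\'ery, G.~White, N.~Williams~\cite{stww}]\label{thm:stww}
We have $\E X_n=1$.
\end{theorem}

Several related expectations are known. B.~Tenner computed the mean number of braid moves in type $B$~\cite{tennerB} and of commutations in type $A$~\cite{tennerC}. For the class $\Red(\mathbf{w_0})$, whose members are the $132$-avoiding sorting networks, S.~Linusson, S.~Potka, and R.~Sulzgruber~\cite{lps} found limit shapes and the mean number of adjacencies. To our knowledge, neither the variance nor the limit law of $X_n$ or $Y_n$ has been established before. We find all four, together with the whole distribution of $X_n$.

\subsection{The Commutation Class and Shifted Staircases}
Theorem~\ref{thm:stww} is the case $r=1$ of our main result.

\begin{theorem}\label{thm:main}
For $1\le r\le (n-1)/2$,
\[
\E\binom{X_n}{r}=\frac{2^{2r-1}}{(2r)!}\prod_{j=0}^{2r-1}\frac{N-\binom{j+1}2}{N-j}\;.
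\]
For larger $r$, the left side is zero.
\end{theorem}

These moments give the distribution, since $\P(X_n=k)=\sum_{r\ge k}(-1)^{r-k}\binom rk\E\binom{X_n}r$.

\begin{example}
For $n=5$ we obtain $\E\binom{X_5}2=1/6$. Of the $12$ words in the class, the two with two braid moves are $121\,3243\,121$ and $121\,3423\,121$. For $n=6$ we obtain $\E\binom{X_6}2=3/13$, so the $286$ words split into $66$, $154$, and $66$ words with zero, one, and two braid moves.
\end{example}

\begin{corollary}\label{cor:limit}
For $n\ge4$, the variance of $X_n$ is $\frac{2(N-6)}{3(N-2)}$. As $n\to\infty$, $X_n$ converges in distribution, and
\[
\lim_{n\to\infty}\E z^{X_n}=\cos^2\sqrt{1-z}\;.
\]
In particular, the proportion of words in $\Red(\mathbf{w_0})$ with no braid move tends to $\cos^2 1\approx0.292$.
\end{corollary}

As in~\cite{stww}, we translate braid moves into \emph{braid hooks} of shifted tableaux. Section~\ref{sec:pfaffian} expresses the moments for any shifted shape by a Pfaffian, and Section~\ref{sec:shapes} evaluates it.

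\subsection{Shifted Trapezoids}
On shifted trapezoids, the mean number of braid hooks is $1/2$ by~\cite[Theorem~1.5]{stww}. This also extends to all moments.

\begin{theorem}\label{thm:trapezoid}
Let $T_m$ be the number of braid hooks in a uniformly random shifted standard tableau of shape $(2m-1,2m-3,\ldots,1)$. Then
\[
\E\binom{T_m}r=\frac1{(2r)!}\prod_{j=0}^{2r-1}\frac{m^2-j^2}{m^2-j}\qquad\text{for }1\le r\le m/2,
\]
and the higher binomial moments vanish. Moreover, $\E z^{T_m}\to\cos\sqrt{1-z}$ as $m\to\infty$.
\end{theorem}

The limit of $X_n$ is therefore a sum of two independent copies of the limit of $T_m$.

\subsection{All Reduced Words}
V.~Reiner~\cite{reiner} conjectured the next two statements; see also the discussion by J.~Fulman and L.~Goldstein~\cite{fulman}. We prove them in Sections~\ref{sec:nil} and~\ref{sec:poisson}.

\begin{theorem}\label{thm:variance}
For $n\ge4$, the variance of $Y_n$ is $\frac{N-4}{N-2}$.
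\end{theorem}

\begin{theorem}\label{thm:poisson}
The total variation distance between the law of $Y_n$ and the Poisson law with mean one is $O(n^{-1/3})$.
\end{theorem}

Thus $X_n$ and $Y_n$ have the same mean but different limit laws.

Our proofs are not bijective, and they do not treat the higher moments for the general right-justified shapes of~\cite{stww}.

\begin{openproblem}
Find bijective proofs of Theorems~\ref{thm:main} and~\ref{thm:variance}.
\end{openproblem}

\section{Shifted tableaux and Pfaffians}\label{sec:pfaffian}

In this section, we count shifted tableaux with marked braid hooks. We write $(x)_k:=x(x-1)\cdots(x-k+1)$.

The shifted diagram of a strict partition $\lambda$ has cells $(i,j)$ with $i\le j<i+\lambda_i$. Let $\ShSYT(\lambda)$ be the set of its standard fillings, with the uniform measure.

\begin{definition}[\cite{stww}]
A \emph{braid hook} of $T\in\ShSYT(\lambda)$ is a triple of cells $(i,i)$, $(i,i+1)$, $(i+1,i+1)$ with consecutive entries. Let $\br(T)$ be the number of braid hooks of $T$.
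\end{definition}

Put $\Delta_m:=(m,m-1,\ldots,1)$. Send $T\in\ShSYT(\Delta_{n-1})$ to the word whose $k$th letter is $j-i+1$, where $(i,j)$ is the cell containing $k$. This is a bijection onto $\Red(\mathbf{w_0})$ under which braid hooks correspond to braid moves~\cite[Section~2]{stww}. We therefore study the polynomial
\[
G_\lambda(t):=\sum_{r\ge0}(|\lambda|)_{2r}\;\E\binom{\br}{r}\,t^r,
\]
where the expectation is over $\ShSYT(\lambda)$.

Append a zero part to $\lambda$ if necessary, so that $\lambda=(\lambda_1>\cdots>\lambda_{2k}\ge0)$. Let $W_\lambda$ be the span of $x^{\lambda_1},\ldots,x^{\lambda_{2k}}$. Define skew-symmetric forms on polynomials by
\[
\Omega(f,g):=\int_0^1(f'g-fg')\,dx,\qquad \Omega_t(f,g):=\Omega(f,g)+t\,\Omega(f',g').
\]

\begin{proposition}\label{prop:pfaffian}
For every strict partition $\lambda$, the form $\Omega$ is nondegenerate on $W_\lambda$, and in any basis of $W_\lambda$,
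\[
G_\lambda(t)=\frac{\Pf(\Omega_t|W_\lambda)}{\Pf(\Omega|W_\lambda)}\;.
\]
\end{proposition}

The proof uses the classical exterior algebra (free fermion) model for strict partitions, and at $t=0$ it gives I.~Schur's Pfaffian for $|\ShSYT(\lambda)|$. The additional point is that adding a whole braid hook is multiplication by a $2$-form.

\begin{proof}
Distinct braid hooks are disjoint. Indeed, hooks starting at $(i,i)$ and $(i+1,i+1)$ would together hold five consecutive entries. This leaves no value for the cell $(i,i+2)$, whose entry lies between those of $(i,i+1)$ and $(i+1,i+2)$.

Hence a tableau with $r$ marked braid hooks is a chain of strict partitions from $\emptyset$ to $\lambda$ with $|\lambda|-2r$ steps. Of these, $r$ steps append the parts $2,1$ to a partition whose parts are all at least $3$, and the others add one cell.

Let $\mathcal E$ be the even part of the exterior algebra on $e_0,e_1,\ldots$ over $\mathbb Q[t]$. It is commutative, with basis $e_\mu:=e_{\mu_1}\wedge\cdots\wedge e_{\mu_{2k}}$ indexed by strict partitions padded as above. Let $D$ be the derivation with $De_a=e_{a+1}$. Then $De_\mu+e_\mu\wedge e_1\wedge e_0$ is the sum of the $e_\nu$ over all $\nu$ obtained by adding one cell to $\mu$. A new row comes from the first term when $\mu$ is padded, and from the second term otherwise. Also, $e_\mu\wedge e_2\wedge e_1$ equals $e_{\mu\cup(2,1)}$ if $\mu$ has no part $1$ or $2$, and is zero otherwise.

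Set $\omega:=e_1\wedge e_0+t\,e_2\wedge e_1$, and consider the formal series $\Phi(s):=\exp(s(D+\omega))\cdot1$. The coefficient of $e_\lambda$ in $\Phi(s)$ is a polynomial in $s$, whose value at $s=1$ is
\begin{equation}\label{eq:coefficient}
\sum_{r}\frac{t^r}{(|\lambda|-2r)!}\sum_T\binom{\br(T)}r=\frac{|\ShSYT(\lambda)|}{|\lambda|!}\,G_\lambda(t).
\end{equation}

The $2$-form $\psi(s):=\int_0^s\exp(xD)\,\omega\,dx$ satisfies $\psi'=D\psi+\omega$. So $\exp\psi$ and $\Phi$ both solve $y'=(D+\omega)y$ with $y(0)=1$, and they are equal. The operator $\exp(xD)$ is multiplicative and sends $e_j$ to $\sum_a\frac{(x^a)^{(j)}}{a!}e_a$. Thus
\[
\psi(1)=\sum_{a>b}\frac{\Omega_t(x^a,x^b)}{a!\,b!}\,e_a\wedge e_b\;.
\]
The coefficients of the exponential of a $2$-form are its principal Pfaffians, so \eqref{eq:coefficient} equals $\Pf\big(\Omega_t(x^{\lambda_i},x^{\lambda_j})\big)/\prod_i\lambda_i!$. Now divide by the nonzero value at $t=0$. A change of basis multiplies both Pfaffians by the same determinant.
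\end{proof}

\section{Staircases and trapezoids}\label{sec:shapes}

We now evaluate the Pfaffian for two families of shapes. Writing $[f]:=f(1)-f(0)$, integration by parts gives
\begin{align}
\Omega(f,g)&=[fg]-2\int_0^1fg'\,dx=2\int_0^1f'g\,dx-[fg],\label{eq:parts1}\\
\Omega(f',g')&=-\Omega(f'',g)+[f''g-f'g'].\label{eq:parts2}
\end{align}
Let $P_m$ be the Legendre polynomial of degree $m$ on $[0,1]$, with $P_m(1)=1$, and put $P_{-1}:=0$. Then $P_m$ is orthogonal to all polynomials of smaller degree, and $P_m(1-x)=(-1)^mP_m(x)$. We also use the classical identities
\begin{gather}
P_m^{(k)}(1)=\frac1{k!}\prod_{j=0}^{k-1}(m-j)(m+1+j),\label{eq:leg1}\\
x(P_m'-P_{m-1}')=m(P_m+P_{m-1}),\qquad P_m'-P_{m-2}'=(4m-2)P_{m-1}.\label{eq:leg2}
\end{gather}

\subsection{Proof of Theorem~\ref{thm:main}: Staircases}

\begin{proposition}\label{prop:staircase}
For $m\ge2$, we have $G_{\Delta_m}(t)=1+\frac12\sum_{r\ge1}P_m^{(2r)}(1)\,t^r$.
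\end{proposition}

\begin{proof}
Say that $f$ has \emph{parity} $k$ if $f(1-x)=(-1)^kf(x)$. The substitution $x\mapsto1-x$ negates $\Omega_t$, so polynomials of equal parity pair to zero. Note also that $\Omega_t(1,g)=-[g]$.

Let $U$ be the space of polynomials of degree less than $m$ and parity $m-1$, taken modulo constants when $m$ is odd. Let $V$ be the space of polynomials of degree at most $m$ and parity $m$ that vanish at $0$ and $1$. Both have dimension $\lfloor m/2\rfloor$, and $\Omega_t$ is well defined on $U\times V$. We claim that
\begin{equation}\label{eq:det}
G_{\Delta_m}(t)=\frac{\det(\Omega_t|U\times V)}{\det(\Omega|U\times V)}\;.
\end{equation}
Recall that if a skew-symmetric matrix has a zero diagonal block of half its size, then its Pfaffian is, up to a fixed sign, the determinant of the off-diagonal block.

\smallskip\noindent
\textbf{Case 1:} $m$ is even. Then $W_{\Delta_m}$ consists of the polynomials of degree at most $m$ that vanish at $0$, so it equals $\{f-f(0)\mid f\in U\}\oplus V$. The form vanishes on $V\times V$, and constants pair to zero with $V$. This gives \eqref{eq:det}.

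\smallskip\noindent
\textbf{Case 2:} $m$ is odd. Then $W_{\Delta_m}$ consists of all polynomials of degree at most $m$, and we split it by parity. For the even part, take a basis beginning with $1$. For the odd part, take $2x-1$ followed by a basis of $V$. The first row of the off-diagonal block is $(-2,0,\ldots,0)$, and expanding along it gives \eqref{eq:det}.

\smallskip
Now let $f\in U$ and $g\in V$. The products $f'g'$ and $P_mg'$ have odd parity. By \eqref{eq:parts2}, \eqref{eq:parts1}, and the orthogonality of $P_m$ to $g''$,
\begin{align*}
\Omega(f',g')&=-\Omega(f'',g)-2f'(1)g'(1),\\
\Omega(P_m',g)&=-2\int_0^1P_m'g'\,dx=-2[P_mg']=-4g'(1).
\end{align*}
Therefore $\Omega_t(f,g)=\Omega(Mf,g)$, where $M$ is the operator on $U$ given by
\[
Mf:=f-tf''+\tfrac t2f'(1)\,P_m'\;.
\]
By \eqref{eq:det}, $G_{\Delta_m}(t)=\det M$. The map $f\mapsto f-tf''$ is unipotent, with inverse $f\mapsto\sum_kt^kf^{(2k)}$, and $M$ differs from it by an operator of rank one. Hence
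\[
\det M=1+\frac t2\sum_{k\ge0}t^kP_m^{(2k+2)}(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:limit}]
Take $m=n-1$. Then $|\Delta_m|=N$ and $(m-j)(m+1+j)=2\big(N-\binom{j+1}2\big)$. The theorem follows from Proposition~\ref{prop:staircase} and \eqref{eq:leg1}.

Since the mean is one, the variance equals $2\E\binom{X_n}2$, which has the stated value. Each factor of the product in Theorem~\ref{thm:main} lies in $[0,1]$ and tends to $1$. By dominated convergence, for every complex $z$,
\[
\E z^{X_n}=\sum_{r\ge0}(z-1)^r\,\E\binom{X_n}r\longrightarrow1+\sum_{r\ge1}\frac{2^{2r-1}(z-1)^r}{(2r)!}=\cos^2\sqrt{1-z}\;.
\]
The limit is continuous at $z=1$, so $X_n$ converges in distribution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trapezoid}: Trapezoids}

\begin{proposition}\label{prop:trapezoid}
For $\lambda=(2m-1,2m-3,\ldots,1)$, we have
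\[
G_\lambda(t)=1+\frac12\sum_{r\ge1}\big(P_m^{(2r)}(1)+P_{m-1}^{(2r)}(1)\big)t^r.
\]
\end{proposition}

\begin{proof}
For $0\le j<m$, put
\[
f_j(x):=x\sum_{i=0}^j(-1)^i\big(P_i(x^2)-P_{i-1}(x^2)\big).
\]
These polynomials, followed by the constant $1$ when $m$ is odd, form a basis of $W_\lambda$. They satisfy $f_j(0)=0$ and $f_j(1)=1$, so $\Omega_t(f_j,1)=1$. By \eqref{eq:leg2}, the derivative of $x(P_i(x^2)-P_{i-1}(x^2))$ is $(2i+1)P_i(x^2)+(2i-1)P_{i-1}(x^2)$. The sum therefore telescopes to
\[
f_j'(x)=(-1)^j(2j+1)P_j(x^2).
\]

Let $j<k<m$. Substituting $y=x^2$ and using orthogonality gives $\int_0^1f_jf_k'\,dx=0$, so $\Omega(f_j,f_k)=1$ by \eqref{eq:parts1}. The form $\Omega$ is invariant under this substitution, and $\Omega(P_j,P_k)=-[P_jP_k]$. Hence $\Omega(f_j',f_k')$ is $2(2j+1)(2k+1)$ if $k-j$ is odd, and zero otherwise.

The matrix of $\Omega_t$ is thus $J+tB$, where $J$ has all entries above the diagonal equal to $1$, and $B$ has the entries $\Omega(f_j',f_k')$ just computed. When $m$ is odd, the last row and column of $B$ are zero. Every principal Pfaffian of $J$ equals $1$. So the expansion of the Pfaffian of a sum~\cite[Lemma~4.2]{stembridge} reads
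\[
G_\lambda(t)=\Pf(J+tB)=\sum_{r\ge0}t^r\sum_{\substack{S\subseteq\{0,\ldots,m-1\}\\|S|=2r}}(-1)^{r+\sum_{j\in S}j}\Pf(B_S).
\]

Call $S$ \emph{alternating} if its elements alternate in parity when listed in increasing order. If $S$ is not alternating, two neighboring rows of $B_S$ are proportional, and $\Pf(B_S)=0$. If $S$ is alternating and $r\ge1$, then the sign above is positive and
\[
\Pf(B_S)=\tfrac12\prod_{j\in S}(4j+2).
\]
This is clear for $r=1$. For $r\ge2$, expand along the first row. Only the terms pairing the first index with the second or the last survive, and by induction each contributes half of the stated value.

Let $\alpha_k(m)$ be the sum of $\prod_{j\in S}(4j+2)$ over alternating $k$-subsets $S$ of $\{0,\ldots,m-1\}$ with $\max S\equiv m-1\pmod2$, and let $\alpha_0(m):=1$. For $r\ge1$, the coefficient of $t^r$ is then $\frac12(\alpha_{2r}(m)+\alpha_{2r}(m-1))$. Separating the sets that contain $m-1$ gives
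\[
\alpha_k(m)=\alpha_k(m-2)+(4m-2)\,\alpha_{k-1}(m-1)\qquad(k,m\ge1),
\]
with $\alpha_k(0)=\alpha_k(-1)=0$ for $k\ge1$. By \eqref{eq:leg2}, the numbers $P_m^{(k)}(1)$ satisfy the same recurrence and initial conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trapezoid}]
We have $|\lambda|=m^2$, and \eqref{eq:leg1} gives
\[
\tfrac12\big(P_m^{(k)}(1)+P_{m-1}^{(k)}(1)\big)=\frac1{k!}\prod_{j=0}^{k-1}(m^2-j^2).
\]
The moments now follow from Proposition~\ref{prop:trapezoid}, and the limit follows by dominated convergence as before.
\end{proof}

\section{The nilCoxeter algebra}\label{sec:nil}

In this section, we pass to the full set $\Red(w_0)$ and prove Theorem~\ref{thm:variance}. As in~\cite{reiner}, we use rotation of words and vexillary permutations. Rotation fixes the position of one braid move. To sum over the positions of a second one, we use a commutator identity that makes the sum telescope. Throughout, $n\ge4$.

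\subsection{Traces and Characters}
The \emph{nilCoxeter algebra} is generated over $\mathbb Q$ by $u_1,\ldots,u_{n-1}$, subject to $u_i^2=0$ and the commutation and braid relations. It has a basis $\{u_w\mid w\in\mathfrak S_n\}$. Put $u_i:=0$ for all other integers $i$, and $u:=\sum_iu_i$.

Let $\tr(z)$ be the coefficient of $u_{w_0}$ in $z$, divided by $|\Red(w_0)|$. Let $\sigma$ be the automorphism $u_i\mapsto u_{n-i}$, which comes from conjugation by $w_0$. Since $vv'=w_0$ if and only if $(w_0v'w_0)v=w_0$, we have
\begin{equation}\label{eq:rotation}
\tr(yz)=\tr(\sigma(z)\,y).
\end{equation}
For $z$ homogeneous of degree $k\le N$, put $\langle z\rangle:=\tr(zu^{N-k})$. As $\sigma(u)=u$, we get $\langle\sigma(z)\rangle=\langle z\rangle$ and $\langle[u,z]\rangle=0$. Moreover,
\begin{equation}\label{eq:probability}
\langle u_v\rangle=\frac{|\Red(w_0v)|}{|\Red(w_0)|}\;.
\end{equation}
By \eqref{eq:rotation}, this is the probability that a given reduced word for $v$ occurs at any given position of a random word in $\Red(w_0)$.

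We need two facts about the Stanley symmetric functions $F_w$. Here $(\cdot,\cdot)$ is the Hall inner product, $p_k$ is a power sum, $s_\lambda$ is a Schur function, and $f^\lambda$ is the number of standard tableaux of shape $\lambda$.
\begin{enumerate}
\item If $w$ is \emph{vexillary} (it avoids $2143$), then $F_w=s_\lambda$ and $|\Red(w)|=f^\lambda$, where the \emph{shape} $\lambda$ is the decreasing rearrangement of the Lehmer code of $w$~\cite{stanley}. The shape of $w_0$ is the unshifted staircase $\delta:=(n-1,\ldots,1)$.
\item The map $\iota\colon f\mapsto\sum_w(f,F_w)\,u_w$ is an algebra homomorphism from symmetric functions to the nilCoxeter algebra~\cite{fominstanley,fomingreene}.
\end{enumerate}
In particular, $q:=\iota(p_3)$ commutes with $u=\iota(p_1)$. For a partition $\rho$, put $\Sigma_\rho:=(N)_{|\rho|}\,\chi^\delta(\rho,1^{N-|\rho|})/f^\delta$, where $\chi^\delta$ is the irreducible character of $\mathfrak S_N$. Then
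\begin{equation}\label{eq:q}
\langle q\rangle=\Sigma_3/(N)_3,\qquad\langle q^2\rangle=\Sigma_{33}/(N)_6\;.
\end{equation}

\begin{lemma}\label{lem:characters}
We have $\Sigma_3=-\frac12N(N-1)$ and
\[
\Sigma_5=\tfrac12N(N-1)(N-3),\qquad\Sigma_{33}=\tfrac14N(N-1)(N-3)(N-10).
\]
\end{lemma}

\begin{proof}
Sum the permutations obtained by filling cycles of lengths $\rho_1,\rho_2,\ldots$ with distinct letters in all ways. This central element acts on the representation $\delta$ by the scalar $\Sigma_\rho$. Sorting pairs of cycles by their common letters gives the standard products (see~\cite{ivanovkerov})
\begin{align*}
\Sigma_2\Sigma_2&=\Sigma_{22}+4\Sigma_3+2\Sigma_{11},\\
\Sigma_2\Sigma_4&=\Sigma_{42}+8\Sigma_5+8\Sigma_{31}+4\Sigma_{22},\\
\Sigma_3\Sigma_3&=\Sigma_{33}+9\Sigma_5+9\Sigma_{31}+9\Sigma_{22}+3\Sigma_3+3\Sigma_{111}.
\end{align*}
All hook lengths of $\delta$ are odd. By the Murnaghan--Nakayama rule, $\Sigma_\rho=0$ whenever $\rho$ has an even part. The three lines now give, in turn, $\Sigma_3=-\frac12(N)_2$, then $\Sigma_5=-\Sigma_{31}=-(N-3)\Sigma_3$, and finally $\Sigma_{33}=\Sigma_3^2-3\Sigma_3-3(N)_3$.
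\end{proof}

\subsection{Proof of Theorem~\ref{thm:variance}}
Define
\begin{align*}
a_i&:=[u_i,u_{i+1}],&c_i&:=[a_{i-1},u_{i+1}]=[u_{i-1},a_i],\\
b_i&:=u_iu_{i+1}u_i,&d_i&:=u_iu_{i+1}u_iu_{i-1}u_i+u_iu_{i-1}u_iu_{i+1}u_i,
\end{align*}
and let $a,b,c,d$ be their sums over $i$. Put
\[
A:=\sum_i\xi_ia_i,\qquad\text{where }\xi_i:=i-\tfrac{n-1}2\;.
\]
Both $b$ and $A$ are fixed by $\sigma$, the latter because $\sigma(a_i)=-a_{n-1-i}$ and $\xi_{n-1-i}=-\xi_i$. The element $A$ is a degree two analogue of $\sum_iiu_i$, whose commutators G.~Nenashev~\cite{nenashev} used to produce the elements $\iota(p_k)$.

\begin{lemma}\label{lem:commutator}
We have $b=[u,A]-q$.
\end{lemma}

\begin{proof}
Using only $u_i^2=0$ and the commutation relations, we find
\begin{equation}\label{eq:local}
[a_i,u]=c_{i+1}-c_i+2u_iu_{i+1}u_i-2u_{i+1}u_iu_{i+1}\;.
\end{equation}
The last two terms cancel by the braid relation. Hence $[u,A]=\sum_i(\xi_i-\xi_{i-1})c_i=c$.

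It remains to check that $q=c-b$. Let $w$ have length three. If its support is disconnected, then $F_w$ is a product of two symmetric functions of positive degree, and so is orthogonal to $p_3$. Otherwise $u_w$ is some $b_i$, with $F_w=s_{21}$, or one of the four monomials in
\[
c_i=u_{i-1}u_iu_{i+1}-u_iu_{i-1}u_{i+1}-u_{i+1}u_{i-1}u_i+u_{i+1}u_iu_{i-1},
\]
with $F_w=s_{111},s_{21},s_{21},s_3$ respectively. Now use $p_3=s_3-s_{21}+s_{111}$.
\end{proof}

Each $b_i$ has two reduced words. So the probability of a braid move at a given position is
\begin{equation}\label{eq:mean}
2\langle b\rangle=-2\langle q\rangle=\frac1{N-2}\;,
\end{equation}
which recovers Theorem~\ref{thm:reiner}.

\begin{lemma}\label{lem:five}
We have $\langle[A,b]\rangle=\langle d\rangle=2\Sigma_5/(N)_5$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:probability} to elements $v$ for which $w_0v$ differs from $w_0$ in one block of consecutive positions. An entry outside the block forms an inversion with every other entry. Thus $w_0v$ is vexillary if the pattern of the block is, and its shape is determined by the position of the block and the shape of that pattern.

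For $2\le i\le n-2$, the two monomials of $d_i$ give the patterns $1243$ and $2134$ in positions $i-1,\ldots,i+2$. In both cases $w_0v$ is vexillary, and its shape is $\delta$ with rows $i-1,i,i+1$ shortened by $2,2,1$. As $i$ varies, the removed cells run through all border strips of size five in $\delta$, and each strip has three rows. The Murnaghan--Nakayama rule gives $\langle d\rangle=2\Sigma_5/(N)_5$.

Next, $u_i$ and $u_{i+1}$ annihilate $b_i$ on both sides. It follows that
\[
[a_i,b_i]=0,\qquad[a_{i+1},b_i]=d_{i+1},\qquad[a_{i-1},b_i]=-d_i\;.
\]
Clearly $[a_j,b_i]=0$ for $|j-i|\ge3$. We claim that $\langle[a_{i\pm2},b_i]\rangle=0$. By applying $\sigma$, it suffices to treat $[a_{i+2},b_i]$, and we may assume $1\le i\le n-4$. Abbreviating $u_i,\ldots,u_{i+3}$ to $\mathtt1,\ldots,\mathtt4$, this commutator is
\[
\mathtt{34121}-\mathtt{43121}-\mathtt{12134}+\mathtt{12143}.
\]
The corresponding patterns in positions $i,\ldots,i+4$ are $24513$, $14532$, $34215$, and $34152$. All four are vexillary of shape $(2,2,1)$, so their contributions cancel. Therefore
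\[
\langle[A,b]\rangle=\sum_i\big(\xi_{i+1}\langle d_{i+1}\rangle-\xi_{i-1}\langle d_i\rangle\big)=\sum_i(\xi_i-\xi_{i-1})\langle d_i\rangle=\langle d\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Two braid moves in a reduced word cannot share two letters. If they share one letter, they form a factor $i\,(i\pm1)\,i\,(i\mp1)\,i$. Such pairs contribute $(N-4)\langle d\rangle$ to $\E\binom{Y_n}2$.

By \eqref{eq:rotation}, the disjoint pairs contribute
\[
4\sum_{i+j+k=N-6}\tr(u^ibu^jbu^k)=4\sum_{j+k=N-6}(k+1)\tr(bu^jbu^k).
\]
The last trace is symmetric in $j$ and $k$, again by \eqref{eq:rotation}. We may therefore replace $k+1$ by $(N-4)/2$, and the contribution is $2(N-4)\Theta$, where
\[
\Theta:=\sum_{j+k=N-6}\tr(bu^jbu^k).
\]
Substitute Lemma~\ref{lem:commutator} for the second $b$. The commutator terms telescope and $q$ commutes with $u$, so
\begin{align*}
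\Theta&=\tr(bu^{N-5}A)-\tr(bAu^{N-5})-(N-5)\langle bq\rangle\\
&=\langle[A,b]\rangle-(N-5)\langle bq\rangle.
\end{align*}
Similarly $bq=[u,Aq]-q^2$, so $\langle bq\rangle=-\langle q^2\rangle$. By \eqref{eq:q} and Lemmas~\ref{lem:five} and~\ref{lem:characters},
\[
\E\binom{Y_n}2=(N-4)\big(3\langle d\rangle+2(N-5)\langle q^2\rangle\big)=\frac{6\Sigma_5+2\Sigma_{33}}{(N)_4}=\frac{N-4}{2(N-2)}\;.
\]
Since $\E Y_n=1$, the variance is twice this number.
\end{proof}

\begin{remark}
Identity \eqref{eq:local} also explains Theorem~\ref{thm:stww}. Drop the braid relations, and take the coefficient of any commutation class of reduced words of length $\ell\ge3$ in
\[
\sum_{j+k=\ell-3}u^j[a,u]u^k=au^{\ell-2}-u^{\ell-2}a.
\]
Put $\epsilon(i,j):=j-i$ if $|j-i|=1$, and $\epsilon(i,j):=0$ otherwise. For a random word $i_1\cdots i_\ell$ of the class, the number of factors $i\,(i+1)\,i$ minus the number of factors $(i+1)\,i\,(i+1)$ then has mean $\frac12\E\big(\epsilon(i_1,i_2)-\epsilon(i_{\ell-1},i_\ell)\big)$. Words in $\Red(\mathbf{w_0})$ begin with $12$, end with $21$, and have no factor of the second kind.
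\end{remark}

\section{Poisson approximation}\label{sec:poisson}

In this section, we deduce Theorem~\ref{thm:poisson} from Theorem~\ref{thm:variance}. Cutting a word into short blocks shows that $Y_n$ is close to a mixture of Poisson variables, and the variance forces the mixing parameter to be close to one.

Let $\pi_i:=\langle u_i\rangle$ be the law of the first letter. O.~Angel, A.~Holroyd, D.~Romik, and B.~Vir\'ag~\cite{ahrv} showed that
\[
\pi_i=\frac{\kappa_i\kappa_{n-i}}N,\qquad\text{where }\kappa_i:=\prod_{j=1}^{i-1}\frac{2j+1}{2j}\;.
\]
Since $\kappa_i^2\le\prod_{j=1}^{i-1}\frac{2j+1}{2j-1}=2i-1$, we have $\kappa_i\kappa_{n-i}\le n-1$, and so
\begin{equation}\label{eq:pi}
\pi_i\le2/n.
\end{equation}

\begin{definition}
A tuple $(j;i_1,\ldots,i_k)$ with $1\le j\le n-2$ and $1\le i_l\le n-1$ is \emph{separated} if the $i_l$ differ pairwise by at least two and avoid $\{j-1,j,j+1,j+2\}$.
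\end{definition}

\begin{lemma}\label{lem:correlation}
For a separated tuple, $\langle b_ju_{i_1}\cdots u_{i_k}\rangle\ge\langle b_j\rangle\,\pi_{i_1}\cdots\pi_{i_k}$.
\end{lemma}

\begin{proof}
Let $u_v=b_ju_{i_1}\cdots u_{i_k}$. The permutation $w_0v$ is obtained from $w_0$ by reversing disjoint blocks of consecutive positions. Its code is a partition $\lambda$, so it is vexillary of shape $\lambda$. The set $H:=\{\lambda_i+n-i\mid1\le i\le n\}$ is obtained from the numbers $h_i:=2(n-i)$ by lowering $h_j$ by $3$ and each $h_{i_l}$ by $1$. The hook length formula says that
\[
\frac{f^\lambda}{|\lambda|!}=\prod_{\{h,h'\}\subseteq H}|h-h'|\Big/\prod_{h\in H}h!\;.
\]
By \eqref{eq:probability}, the ratio of this quantity to its value for $\delta$ is $(N)_{k+3}\langle u_v\rangle$. Lowering only $h_j$ gives the ratio $(N)_3\langle b_j\rangle$, and lowering only $h_{i_l}$ gives $N\pi_{i_l}$.

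The joint ratio is the product of these single ratios and of one correction factor for each pair of lowered numbers. If $h$ is lowered by $e\in\{1,3\}$, $h'$ is lowered by $1$, and $g:=h-h'$, then this factor is
\[
\left|\frac{g(g-e+1)}{(g-e)(g+1)}\right|=\left|1+\frac e{(g-e)(g+1)}\right|.
\]
Separation gives $|g|\ge4$, so the factor exceeds one. Finally, $(N)_{k+3}\le(N)_3N^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $L:=\lceil n^{1/3}\rceil$ and $k:=L-3$, with $n$ large enough that $L\ge3$ and $3L^2<n$. Cut a random word of $\Red(w_0)$ into $\lfloor N/L\rfloor$ blocks of length $L$ and a shorter remainder. Conditionally on the permutations that they represent, the blocks are independent uniform reduced words for those permutations.

Call a block \emph{good} if it represents $s_js_{j+1}s_js_{i_1}\cdots s_{i_k}$ for a separated tuple. Such a permutation has $2\binom L3k!$ reduced words. Of these, $2(L-2)k!$ have exactly one braid move and the rest have none. Let $Z$ be the number of good blocks, and let $Y'\le Y_n$ be the number of braid moves contained in a good block. Given $Z$, the variable $Y'$ is binomial with $Z$ trials and success probability
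\[
\theta:=\frac{6}{L(L-1)}\;.
\]

We first show that $Y'$ rarely differs from $Y_n$. Summing over blocks and over positions within a block gives
\[
\E Y'=2\lfloor N/L\rfloor(L-2)\sum_{\text{separated}}\langle b_ju_{i_1}\cdots u_{i_k}\rangle.
\]
Fix $j$, and draw $i_1,\ldots,i_k$ independently from $\pi$. By \eqref{eq:pi}, the tuple fails to be separated with probability at most $\frac2n\big(4k+3\binom k2\big)\le3L^2/n$. Lemma~\ref{lem:correlation} and \eqref{eq:mean} now give
\[
\E Y'\ge\Big(1-\frac LN\Big)\Big(1-\frac2L\Big)\Big(1-\frac{3L^2}n\Big).
\]
Hence $\varepsilon:=\E(Y_n-Y')=1-\E Y'$ is $O(n^{-1/3})$, and $\P(Y_n\ne Y')\le\varepsilon$.

Next put $\Lambda:=\theta Z$, so that $\E\Lambda=1-\varepsilon$. By Theorem~\ref{thm:variance},
\[
\E\Lambda^2=\E\big(Y'(Y'-1)\big)+\theta\,\E\Lambda\le\E\big(Y_n(Y_n-1)\big)+\theta\le1+\theta.
\]
Therefore $\E(\Lambda-1)^2\le\theta+2\varepsilon$.

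Let $S$ be a set of nonnegative integers, and let $\phi(x)$ be its probability under the Poisson law with mean $x$. The derivatives $\phi'$ and $\phi''$ are averages of first and second differences of the indicator of $S$, so $|\phi'|\le1$ and $|\phi''|\le2$. Taylor's theorem gives
\[
|\E\phi(\Lambda)-\phi(1)|\le\varepsilon+\E(\Lambda-1)^2\le3\varepsilon+\theta.
\]
By L.~Le~Cam's inequality~\cite{lecam}, a binomial law with parameters $z$ and $\theta$ is within total variation distance $z\theta^2$ of the Poisson law with mean $z\theta$. So $|\P(Y'\in S)-\E\phi(\Lambda)|\le\theta^2\,\E Z\le\theta$. Altogether,
\[
|\P(Y_n\in S)-\phi(1)|\le4\varepsilon+2\theta=O(n^{-1/3}),
\]
uniformly in $S$.
\end{proof}

\end{document}
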